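\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\Ring}{\mathit{Ring}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\ex}{\mathrm{ex}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{{\bf Proof.} }{\ $\Box$\vspace{.1in}}

\begin{document}

\title{Ruling out a finite axiomatization of the multiplicative logic of games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the $(\neg,\wedge,\vee)$-fragment of computability logic, which is also the multiplicative fragment of Blass's game semantics, cannot be axiomatized by finitely many sound axiom and rule schemes. Modus ponens and cut are allowed, and no complexity-theoretic assumption is made.
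\end{abstract}

\noindent {\em MSC}: primary: 03B47; secondary: 03F52; 03B70; 68Q42.

\medskip

\noindent {\em Keywords}: Computability logic; Game semantics; Binary tautologies; Finite axiomatizability; Linear inferences

\tableofcontents

\section{Introduction}

Blass's {\em game semantics} \cite{Bla92} and Japaridze's {\em computability logic} (CoL) \cite{Japfin} read $\neg$ as an exchange of the players' roles, and $\wedge,\vee$ as two ways of playing games side by side. On these connectives the two semantics agree \cite{Bla92,Japtocl2}: a formula is valid exactly when it is a substitution instance of a {\bf binary tautology}, that is, a classical tautology in which each atom has at most one positive and at most one negative occurrence. Blass observed that this logic is strictly stronger than multiplicative affine logic. For instance, it contains
\begin{equation}\label{medial}
(P\wedge Q)\vee(R\wedge S)\ \rightarrow\ (P\vee R)\wedge(Q\vee S).
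\end{equation}

Can the gap be closed by finitely many further axioms or rules? The question has stood since \cite{Bla92}. Japaridze \cite{Cirq} axiomatized the logic in {\em cirquent calculus}, whose proofs manipulate graphs instead of formulas or sequents. A main reason for introducing that formalism was the conjecture that the traditional ones cannot do the job.

The strongest support for this conjecture known to us is a theorem of Das and Stra{\ss}burger \cite{DS}. Call a tautology $A\rightarrow B$ a {\bf linear inference} if $A$ and $B$ are negation-free and neither of them repeats an atom. They showed that, unless $\mathrm{coNP}=\mathrm{NP}$, no linear rewriting system with polynomial-time recognizable steps generates all linear inferences. Apart from being conditional, that result does not reach Hilbert or Gentzen systems, where a proof may pass through formulas containing any number of positive and negative copies of an atom. The unconditional results \cite{Str12,Das13,DR} exhibit inferences that particular rewriting systems miss.

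We prove the conjecture for all finite systems of sound schematic rules. The obstacle is the following family of linear inferences, which we name the {\bf ring principles}. For $n\geq 2$, with subscripts taken modulo $n$, the formula $\Ring_n$ is
\begin{equation}\label{ring}
\bigwedge_{i=1}^{n}\bigl((P_i\wedge Q_i)\vee(R_i\wedge S_i)\bigr)\ \rightarrow\
\Bigl(\bigwedge_{i=1}^{n}P_i\Bigr)\vee\Bigl(\bigwedge_{i=1}^{n}R_i\Bigr)\vee\bigvee_{i=1}^{n}(Q_i\wedge S_{i+1}).
\end{equation}
To see that it is a tautology, select a true disjunct in each conjunct of the antecedent. Either all selections are left ones, or all are right ones, or somewhere on the ring a left selection is followed by a right one.

A {\bf rule} is a figure $A_1,\ldots,A_r/B$ made of formulas, and it is applied through its substitution instances. Axioms are the rules with $r=0$. As for Frege systems \cite{CR}, we ask that a rule preserve truth under each interpretation. Thus the rule is {\bf sound} iff $B^*$ is computable under every interpretation $^*$ that makes $A_1^*,\ldots,A_r^*$ computable. No uniformity is required.\footnote{A rule that preserves the validity of its instances, but fails under some particular interpretation, does not count as sound. We make no claim about such merely admissible rules.}

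\begin{theorem}\label{main}
A finite set of sound rules in the language $\neg,\wedge,\vee,\top,\bot$ derives only finitely many ring principles. Hence no such set derives all valid formulas of that language.
\end{theorem}

For Hilbert systems, the result survives the addition of the choice (additive) connectives.

\begin{theorem}\label{choice}
A finite set of valid axioms in the language $\neg,\wedge,\vee,\sqcap,\sqcup,\top,\bot$ of CoL, together with modus ponens, derives only finitely many ring principles.
\end{theorem}

Figure 1 compares the old and new answers to the question of whether a finite complete system exists.

\begin{center}
\begin{tabular}{lcc}
 & previously & here\\[4pt]
linear rewriting & {\em no, unless} $\mathrm{coNP}=\mathrm{NP}$ & {\em no}\\[3pt]
Hilbert, Gentzen or deep inference systems with cut & {\em open} & {\em no}\\[3pt]
Hilbert systems with choice connectives & {\em open} & {\em no}
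\end{tabular}

\medskip
{\bf Figure 1}
\end{center}

Our starting point is the method by which Japaridze \cite{Japsep} separated the recurrence operators of CoL. In it, one player makes every subgame recognizable, so that each subgame can be matched with at most one other. Only countably many subgames are then reachable from a given one by chains of matches, and the interpretation is chosen afterwards, using something that the chains do not reach. Section \ref{srules} uses this method to replace arbitrary sound rules by axioms and modus ponens. The diagonalization against strategies in that section goes back to \cite{Bla92}.

We then follow chains of matches through a derivation and keep track of two numbers. The first, the {\em excess}, is a count of connectives. On the part of a derivation that is really used, it is nonnegative and adds up under modus ponens. The second, the {\em rank}, counts independent closed chains. We show that the rank vanishes at excess $0$, and that at excess $1$ it cannot outgrow the axioms. But $\Ring_n$ has excess $1$ and rank at least $n-1$.

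Several tools in this argument are borrowed. Switchings are due to Danos and Regnier \cite{DanReg}. The count behind the excess is familiar both for proof nets \cite{FR} and for minimally unsatisfiable formulas \cite{KBK}. Our critical formulas are analogues of the nontrivial inferences of \cite{Das13,DS}. The ring principles are linearized forms of the clause sets in Kleine B\"uning's classification theorem \cite{KB}, on which we also rely.

Games appear only in Section \ref{srules}, which presupposes the notions of static game, interpretation and hard-play machine (HPM) from \cite{Japfin}. The remaining arguments are combinatorial.

\section{Links and switchings: a quick review}\label{sreview}

Until Section \ref{schoice}, a {\bf formula} is built from literals $P,\ov{P},\ldots$ and the constants $\top,\bot$ by binary $\wedge$ and $\vee$. All atoms are general, that is, they range over arbitrary games. The negation $\ov{F}$ of $F$ is computed by De Morgan's laws, and $F\rightarrow G$ means $\ov{F}\vee G$. {\bf Modus ponens} infers $D$ from $C$ and $\ov{C}\vee D$. Iterated conjunctions and disjunctions may be bracketed in any fixed way. We identify a formula with its parse tree. Each node of $F$ then has an obvious {\bf mirror image} in $\ov{F}$.

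An {\bf assignment} for $F$ gives a truth value to each leaf, with constants receiving their own values. Different leaves are treated independently, even if they carry the same atom. The other nodes are evaluated as usual, so their values are monotone in the values of the leaves. An assignment {\bf respects} a pair of leaves iff it gives them different values.

A {\bf link} is a pair of leaves carrying opposite literals. A {\bf linking} is a set of pairwise disjoint links, and a {\bf linked formula} is a formula together with a linking. The linked formula, or its linking, is {\bf tautological} iff the formula is true under every assignment that respects all links.

A {\bf witness} for a link $e$ of a tautological $F$ is an assignment that makes $F$ false and respects all links other than $e$. Changing the value of either end of $e$ in a witness must make $F$ true. By monotonicity, both ends of $e$ are therefore false in the witness, and the change turns every node on the path from that end to the root from false to true. We call $F$ {\bf critical} iff it is tautological, every leaf belongs to a link, and every link has a witness.

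The {\bf excess} of $F$ is
\[\ex(F)\ =\ (\mbox{the number of $\vee$-nodes})-\tfrac12\,(\mbox{the number of leaves}).\]
This is an integer when $F$ is critical.

A {\bf switching} selects one child of each $\vee$-node. The corresponding {\bf switching graph} is obtained from the parse tree by deleting the edge from each $\vee$-node to its unselected child, and adding the links as edges. Graphs may have parallel edges. The {\bf rank} of a graph is its number of independent cycles: the number of edges, minus the number of vertices, plus the number of components. The {\bf rank} $\rk(F)$ of a linked formula is the greatest rank of its switching graphs.

Suppose a formula is displayed as $F_1\vee\ldots\vee F_m$. The displayed $\vee$-nodes can be removed from a switching graph one at a time, starting at the root, and each has degree $1$ when removed. This affects neither the cycles nor the connections between the other nodes. We refer to it as {\bf pruning}.

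\section{Sound rules reduce to modus ponens}\label{srules}

\begin{lemma}\label{rules}
If $A_1,\ldots,A_r/B$ is sound then, for some $m\geq 0$ and some $i_1,\ldots,i_m\in\{1,\ldots,r\}$, the following formula has a tautological linking:
\begin{equation}\label{ax}
A_{i_1}\rightarrow\bigl(A_{i_2}\rightarrow\ldots(A_{i_m}\rightarrow B)\ldots\bigr).
\end{equation}
\end{lemma}

\begin{proof}
We interpret atoms as the {\em enumeration games} of \cite{Japsep}. In such a game the moves are natural numbers, both players may move whenever they wish, and the outcome is a function of the two sets of numbers played. These games are static. For an atom $P$ and sets $S,S'\subseteq\mathbb{N}$, introduce a propositional variable $P[S,S']$. It says that $\top$ wins $P$ when $\top$ enumerates $S$ and $\bot$ enumerates $S'$. Giving truth values to all these variables amounts to choosing an interpretation. The legal moves do not depend on that choice, so we may describe the plays first. Below, $\seq{\ldots}$ is an effective injective coding of tuples by numbers, and $x,y$ range over the leaves that carry literals.

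For each $i$, let ${\cal M}_i$ be the following HPM for $A_i$. In each leaf $x$ it plays $\seq{0,i,x}$. Whenever the environment plays a number $n$ in a leaf $y$, it eventually plays $\seq{1,y,n}$ in every leaf $x$. Thus, if the environment plays legally and enumerates the sets $\vec{U}=(U_y)_y$, then the set enumerated by ${\cal M}_i$ in $x$ is
\begin{equation}\label{own1}
T_x=\{\seq{0,i,x}\}\cup\{\seq{1,y,n}: n\in U_y\}.
\end{equation}
We call each pair $(i,\vec{U})$ a {\bf premise sheet}. Its formula is $A_i$.

Next, let ${\cal H}_0,{\cal H}_1,\ldots$ list all HPMs. For $j\in\mathbb{N}$ and $g\subseteq\mathbb{N}$, fix a play of $B$ by ${\cal H}_j$ in which the environment enumerates, in each leaf $x$, the set
\begin{equation}\label{own2}
T_x=\{\seq{2,j,x}\}\cup\{\seq{3,n}: n\in g\}.
\end{equation}
Let $U_x$ be the set enumerated there by ${\cal H}_j$. Illegal moves by ${\cal H}_j$ can be ignored, as they make it lose anyway. We call $(j,g)$ a {\bf conclusion sheet}. Its formula is $\ov{B}$, whose leaves we identify with those of $B$.

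The {\bf demand} of a sheet is obtained from its formula by replacing each leaf $x$ carrying $P$ with $P[T_x,U_x]$, and each leaf $x$ carrying $\ov{P}$ with $\neg P[U_x,T_x]$. If the demands of all premise sheets are true, then each ${\cal M}_i$ computes $A_i^*$. If the demand of $(j,g)$ is true, then ${\cal H}_j$ does not compute $B^*$.

By (\ref{own1}) and (\ref{own2}), the set $T_x$ determines both the sheet and the leaf $x$. Hence, in all demands taken together, each variable has at most one positive and at most one negative occurrence. Say that two sheets {\bf match} iff their demands share a variable. A sheet matches only finitely many sheets, so only countably many sheets are reachable from it by finite chains of matches. Reachability thus divides the sheets into countable classes. For each $j$, on the other hand, there are uncountably many sheets $(j,g)$. We can therefore choose $g_0,g_1,\ldots$ in turn so that the sheets $(j,g_j)$ lie in pairwise different classes.

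Let $\Sigma$ consist of the demands of all premise sheets and of the sheets $(j,g_j)$. If $\Sigma$ were satisfiable, some interpretation would make every $A_i^*$ computable and $B^*$ incomputable, contrary to soundness. By compactness, some finite subset of $\Sigma$ is unsatisfiable. Different classes share no variables, so the subset can be taken within one class. It then consists of the demands of some premise sheets, with formulas $A_{i_1},\ldots,A_{i_m}$, and of at most one conclusion sheet.

In (\ref{ax}), link two leaves whenever they correspond to the two occurrences of one variable in this subset. If there is no conclusion sheet, leave $B$ unlinked. An assignment that respected these links and made (\ref{ax}) false would satisfy the subset. So the linking is tautological.
\end{proof}

Any application of the rule can now be replaced by an instance of (\ref{ax}) followed by $m$ applications of modus ponens.

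\section{Small excess confines the cycles to one component}\label{sexcess}

A finite family of clauses is {\bf minimally unsatisfiable} iff it is unsatisfiable and becomes satisfiable when any one member is removed. Such a family has no repeated clauses and no clause with two opposite literals, and each of its variables occurs with both signs. Its {\bf deficiency} is the number of clauses minus the number of variables. We need the following published results; see also the survey \cite{KBK}.

\begin{fact}\label{mu}
Let $\Phi$ be minimally unsatisfiable, with at least one variable and with deficiency $\delta$.
\begin{enumerate}
\item $\delta\geq 1$ {\em (Tarsi's lemma \cite{AL})}.
\item If $\delta=1$, then some literal occurs in exactly one clause {\em \cite{DDK}}.
\item If $\delta=2$ and every literal occurs in at least two clauses, then, up to renaming and complementing variables, $\Phi$ consists of the following clauses for some $n\geq 2$, with subscripts modulo $n$ {\em \cite{KB}}:
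\[K^{+}=\{v_1,\ldots,v_n\},\qquad K^{-}=\{\neg v_1,\ldots,\neg v_n\},\qquad K_i=\{\neg v_i,v_{i+1}\}\quad(1\leq i\leq n).\]
\end{enumerate}
\end{fact}

A {\bf selection graph} of $\Phi$ has the clauses as vertices. It has one edge for each variable $v$, joining some clause that contains $v$ to some clause that contains $\neg v$.

\begin{lemma}\label{selection}
Let $\Phi$ be minimally unsatisfiable with deficiency $\delta\leq 2$. Then at most $\delta-1$ components of a selection graph of $\Phi$ contain cycles.
\end{lemma}

\begin{proof}
We use induction on the number of variables. If there are none, $\Phi$ consists of the empty clause, $\delta=1$, and the graph has no edges.

Suppose some literal $\ell$ occurs in just one clause $\{\ell\}\cup A$. Let $\{\neg\ell\}\cup B_j$, for $1\leq j\leq m$, be the clauses containing $\neg\ell$; here $m\geq 1$. Form $\Phi'$ by deleting $\{\ell\}\cup A$ and replacing each $\{\neg\ell\}\cup B_j$ with $A\cup B_j$. A setting of the variables that satisfied $\Phi'$ would extend to one satisfying $\Phi$: make $\ell$ true iff $A$ is false. So $\Phi'$ is unsatisfiable. It is minimally so, because each of its clauses follows from $\{\ell\}\cup A$ and the corresponding clause of $\Phi$. It has one clause and one variable fewer than $\Phi$.

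In the given selection graph, the edge for the variable of $\ell$ joins $\{\ell\}\cup A$ to some $\{\neg\ell\}\cup B_j$. Contracting this edge yields a selection graph of $\Phi'$ and preserves the rank of each component. The induction hypothesis now applies.

In the remaining case, Fact \ref{mu} says that $\delta=2$ and that $\Phi$ has the form displayed there. Direct each edge from the positive occurrence to the negative one. Then $K^-$ has no outgoing edge, and each $K_i$ has at most one. Consider an undirected cycle that avoids $K^+$. It has as many edges as vertices, so it also avoids $K^-$. It must therefore run through all of $K_1,\ldots,K_n$ and use all $n$ edges of the graph, and so it is the only cycle. If there is no such cycle, then all cycles lie in the component of $K^+$.
\end{proof}

\begin{lemma}\label{excess}
Let $F$ be critical. Then $\ex(F)\geq 0$. If $\ex(F)=0$, then $\rk(F)=0$. If $\ex(F)\leq 1$, then no switching graph of $F$ has cycles in two different components.
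\end{lemma}

\begin{proof}
Delete from the parse tree the edges from each $\vee$-node to both of its children, and call the resulting pieces {\bf clusters}. The top node of a cluster is the root or a child of a $\vee$-node. Its value is the conjunction of the values of the leaves and $\vee$-nodes in the cluster.

Take a variable for each $\vee$-node and a variable for each link. For a $\vee$-node $z$, let $\ell_z$ be its variable. For a link $\{x,y\}$ with variable $v$, let $\ell_x=v$ and $\ell_y=\neg v$. One may read $\ell_u$ as the claim that the node $u$ is false. The clause of a cluster consists of the literals $\ell_u$ for all leaves and $\vee$-nodes $u$ in the cluster, together with $\neg\ell_z$ if the top of the cluster has a parent $z$. Let $\Phi$ be the family of these clauses. If $F$ has $d$ disjunctions and $N$ links, then $\Phi$ has $2d+1$ clauses and $d+N$ variables. So its deficiency is $\ex(F)+1$.

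{\em $\Phi$ is unsatisfiable.} Given a satisfying setting, make a leaf $x$ false iff $\ell_x$ holds. This assignment respects all links. By induction from the leaves, a $\vee$-node $z$ is false whenever $\ell_z$ holds, since the clauses of the two clusters below $z$ make both children false. The clause of the root cluster then makes $F$ false, a contradiction.

{\em $\Phi$ is minimally unsatisfiable.} Consider a cluster with top $t$, and pick a leaf $x$ of the subformula at $t$. Take a witness for the link of $x$, and let $\alpha$ be the result of changing $x$ to true. Then $\alpha$ respects all links. For a leaf or $\vee$-node $u$, let $\ell_u$ hold iff $u$ is false under $\alpha$ or is a proper ancestor of $t$. We check the clause of a cluster with top $t'\neq t$.

If $t'$ is a proper ancestor of $t$, the path from $t'$ to $t$ leaves the cluster at a $\vee$-node $u$, and $\ell_u$ holds. Otherwise $t'$ has a parent $z$, and we may assume that $\ell_z$ holds. We claim that $t'$ is false under $\alpha$. This is clear if $z$ is false under $\alpha$. If $z$ is a proper ancestor of $t$, then $z$ and hence $t'$ were false under the witness, and $t'$ is unaffected by the change because $x$ lies below the other child of $z$. So some leaf or $\vee$-node $u$ in the cluster of $t'$ is false under $\alpha$, and $\ell_u$ holds. Thus every clause except the one for $t$ is satisfied.

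Finally, take a switching graph of $F$ and contract each cluster to a point. Clusters are trees, so the ranks of the components do not change. The result is a selection graph of $\Phi$. All three claims follow from Fact \ref{mu}(1) and Lemma \ref{selection}.
\end{proof}

\section{Modus ponens preserves boundedness}\label{smp}

The lines of a derivation need not be critical, so we need a way of extracting their relevant parts.

Let $F$ be tautological. A {\bf freezing} of $F$ is a partial assignment $c$ whose unassigned leaves form a nonempty union of links, and which respects all other links. The unassigned leaves and their links are said to be {\bf free}. We write $F^c$ for the linked formula left after deleting the other leaves. More precisely, for subformulas that contain free leaves and for $\circ\in\{\wedge,\vee\}$, we let $(G\circ H)^c$ be $G^c\circ H^c$ if both $G$ and $H$ contain free leaves, $G^c$ if only $G$ does, and $H^c$ if only $H$ does. Free leaves and free links are kept. The freezing is {\bf critical} iff every free link has a witness that extends $c$. In that case we call $F^c$ a {\bf core} of $F$.

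\begin{lemma}\label{core}
Every core is critical.
\end{lemma}

\begin{proof}
Suppose that one child of a node contains a free leaf $x$, while the other child $H$ contains none. The value of $H$ is fixed by $c$. In a suitable witness extending $c$, changing $x$ changes the value of the node. So $H$ is true if the node is a conjunction, and false if it is a disjunction. It follows by induction that $F$ and $F^c$ have the same value under every assignment extending $c$. Hence $F^c$ is tautological and inherits the witnesses.
\end{proof}

A linked formula, or its linking, is {\bf $k$-bounded} iff it is tautological and each of its cores of excess at most $1$ has rank at most $k$.

Now let $C$ and $E=\ov{C}\vee D$ be tautological linked formulas. Form a graph on their leaves, whose edges are the links of $C$, the links of $E$, and the {\bf mirror pairs}, each of which joins a leaf of $C$ to its image in $\ov{C}$. We call the components of this graph {\bf chains}. A chain is a path or a cycle along which links and mirror pairs alternate. A leaf of $D$ belongs to no mirror pair, so it can only be an end of a path. A {\bf through chain} is a chain containing two leaves of $D$. It begins and ends with a link, so it has an odd number of edges and its ends carry opposite literals. We give $D$ the {\bf composite linking}, which links the two ends of each through chain.

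\begin{lemma}\label{chains}
\
\begin{enumerate}
\item $D$ is tautological.
\item Let $\pi$ be a through chain, $e$ a link on $\pi$, and $\alpha$ a witness for the link of $D$ formed by the ends of $\pi$. Then $\alpha$ extends to the leaves of $C$ and $E$ so that all mirror pairs, and all links other than $e$, are respected. On each chain other than $\pi$, any values that agree with $\alpha$ and respect its edges may be used. Every such extension is a witness for $e$ in whichever of $C,E$ contains $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
An assignment for $D$ that respects the composite linking can be extended by alternating the values along each chain. On a chain that avoids $D$, simply make the positive literals and $\top$ true, and the other leaves false. Under the extension $C$ and $E$ are true, and $\ov{C}$ is false because the mirror pairs are respected. So $D$ is true.

For clause 2, do the same on the chains other than $\pi$. On $\pi$, alternate the values from both ends until $e$ is reached. Now $D$ is false, and $C$ and $\ov{C}$ have opposite values. If $e$ is in $E$, then $C$ is true and hence $E$ is false. If $e$ is in $C$, then $E$ is true and hence $C$ is false.
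\end{proof}

The next proof follows the usual cut elimination for proof nets. For arbitrary linked formulas that procedure can increase the rank. Lemma \ref{excess} excludes the one case in which this happens.

\begin{lemma}\label{cut}
Suppose all chains are through chains, $D$ is critical, and $\ex(D)\leq 1$. Then
\[\ex(D)=\ex(C)+\ex(E)\qquad\mbox{and}\qquad\rk(D)\leq\rk(C)+\rk(E).\]
\end{lemma}

\begin{proof}
If a formula $X$ has $m$ leaves, then $X$ and $\ov{X}$ together have $2m$ leaves and $m-1$ disjunctions. Together with one further disjunction, they thus contribute $0$ to the excess. Taking $X=C$ gives the equation.

A {\bf frontier} is a set $\cal X$ of subformula occurrences of $C$ whose sets of leaves partition the leaves of $C$. Put
\[D_{\cal X}\ =\ D\vee\bigvee_{X\in{\cal X}}(X\wedge\ov{X}).\]
This formula has the leaves of $C$ and $E$, and we give it the links of $C$ and $E$. By the count just made, $\ex(D_{\cal X})=\ex(D)$.

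We pass from the frontier $\{C\}$ to the frontier of all leaves by repeatedly replacing a member with its two children. Up to the order of conjuncts, one such step replaces a disjunct
\begin{equation}\label{step}
(A\wedge B)\wedge(\ov{A}\vee\ov{B})\qquad\mbox{by the two disjuncts}\qquad A\wedge\ov{A},\quad B\wedge\ov{B}.
\end{equation}
The formula $D_{\{C\}}$ is tautological because $C$ and $E$ are. Step (\ref{step}) preserves truth under every assignment, so all the $D_{\cal X}$ are tautological. They are also critical: the extensions of Lemma \ref{chains}(2) make $D$ and every $X\wedge\ov{X}$ false, and so provide witnesses for all links.

From now on we prune the displayed disjunctions of $D_{\cal X}$. A switching graph of $D_{\{C\}}$ consists of a switching graph of $C$ and a pruned switching graph of $E$, joined by a single path. So $\rk(D_{\{C\}})\leq\rk(C)+\rk(E)$. When $\cal X$ is the frontier of all leaves, the switching graphs of $D_{\cal X}$ are those of $D$ with the links subdivided, so $\rk(D_{\cal X})=\rk(D)$. It remains to show that step (\ref{step}) does not increase the rank.

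Take a switching graph $G'$ of the formula after the step. Let $G$ be $G'$ without the top nodes of the two new disjuncts. Let $a,b,\bar a,\bar b$ be the roots of $A,B,\ov{A},\ov{B}$, and write $u\sim v$ iff $u$ and $v$ are connected in $G$. The graph $G'$ adds to $G$ a path from $a$ to $\bar a$ and a path from $b$ to $\bar b$. So its rank exceeds that of $G$ by some $j\in\{0,1,2\}$.

For the formula before the step, keep all selections, and select a child $u\in\{\bar a,\bar b\}$ of $\ov{A}\vee\ov{B}$. The resulting graph adds to $G$ a tree attached at $a$, $b$ and $u$. Its rank exceeds that of $G$ by $3-q$, where $q$ is the number of components of $G$ that meet $\{a,b,u\}$. We must choose $u$ so that $3-q\geq j$.

\begin{itemize}
\item If $j=0$, either choice works.
\item Let $j=1$. If $a\sim\bar a$, take $u=\bar a$. If $b\sim\bar b$, take $u=\bar b$. Otherwise the two new paths join the same two components of $G$. Then $a\sim b$ or $a\sim\bar b$, and we take $u=\bar b$. In each case $q\leq 2$.
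\item Let $j=2$. Then $a\sim\bar a$ and $b\sim\bar b$. So both new paths lie on cycles of $G'$, and neither joins two components of $G$. The formula after the step is critical and has excess at most $1$. By Lemma \ref{excess}, the two cycles lie in one component. Hence $a\sim b$, and $q=1$ for either choice.
\end{itemize}
This proves the inequality.
\end{proof}

\begin{lemma}\label{mp}
If $C$ and $E=\ov{C}\vee D$ are $k$-bounded, then so is $D$.
\end{lemma}

\begin{proof}
By Lemma \ref{chains}(1), $D$ is tautological. Let $c$ be a critical freezing of $D$ with $\ex(D^c)\leq 1$. Call a through chain free iff its ends are free. Extend $c$ to all other chains so that their edges are respected. This gives partial assignments $c_1$ for $C$ and $c_2$ for $E$, whose unassigned leaves are those on the free chains. By Lemma \ref{chains}(2), each link on a free chain has a witness that extends $c_1$ or $c_2$, as appropriate. So $c_2$ is a critical freezing of $E$. If some leaf of $C$ is unassigned, $c_1$ is likewise a critical freezing of $C$.

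If no leaf of $C$ is unassigned, then each free chain is a single link. In this case $D^c$ is the core $E^{c_2}$, and so $\rk(D^c)\leq k$.

Otherwise consider the cores $C'=C^{c_1}$ and $E'=E^{c_2}$. The free leaves of $C$ and of $\ov{C}$ are mirror images of each other, so $E'=\ov{C'}\vee D^c$. The chains of $C'$ and $E'$ are exactly the free chains, and their composite linking is the linking of $D^c$. By Lemma \ref{core}, the formulas $C'$, $E'$ and $D^c$ are critical. Lemma \ref{cut} gives $\ex(C')+\ex(E')\leq 1$. By Lemma \ref{excess}, both summands are nonnegative, and so one of $C',E'$ has excess $0$ and rank $0$. The other has excess at most $1$, and hence rank at most $k$ by our assumption. Using Lemma \ref{cut} again, we get $\rk(D^c)\leq k$.
\end{proof}

\section{No finite calculus proves all ring principles}\label{sring}

Let $\mathbb{B}_k$ be the set of formulas that have a $k$-bounded linking. By Lemma \ref{mp}, it is closed under modus ponens.

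\begin{lemma}\label{axioms}
If $T$ has a tautological linking with at most $k$ links, then every substitution instance of $T$ is in $\mathbb{B}_k$.
\end{lemma}

\begin{proof}
In an instance, each link of $T$ becomes a pair of subformulas $X,\ov{X}$. Link every literal of $X$ to its mirror image. An assignment that respects these links gives opposite values to $X$ and $\ov{X}$, so the linking is tautological.

Consider any constant-free pair $Y,\ov{Y}$ linked in this way. Under every switching, the graph on the nodes of $Y$ and $\ov{Y}$ is a forest. This is clear for literals. For the pair $A\wedge B$, $\ov{A}\vee\ov{B}$, the induction hypothesis gives disjoint forests for $A,\ov{A}$ and for $B,\ov{B}$. The new $\wedge$-node joins one forest to the other, and the new $\vee$-node has degree $1$.

In a core of our instance, each pair $X,\ov{X}$ either disappears or shrinks to such a pair $Y,\ov{Y}$, and there are no other leaves. Take a switching graph of the core. For each surviving pair, delete the edge from the root of $Y$ to its parent, if it is present. What remains is a subforest of the parse tree together with the forests of the pairs, each attached by at most one edge. This is a forest. At most $k$ edges were deleted, so the rank was at most $k$.
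\end{proof}

\begin{lemma}\label{rings}
If $n\geq k+2$, then $\Ring_n\notin\mathbb{B}_k$.
\end{lemma}

\begin{proof}
Written without $\rightarrow$, the formula $\Ring_n$ is
\[\bigvee_{i=1}^{n}\bigl((\ov{P}_i\vee\ov{Q}_i)\wedge(\ov{R}_i\vee\ov{S}_i)\bigr)\ \vee\ \Bigl(\bigwedge_{i=1}^{n}P_i\Bigr)\vee\Bigl(\bigwedge_{i=1}^{n}R_i\Bigr)\vee\bigvee_{i=1}^{n}(Q_i\wedge S_{i+1}).\]
It has $4n$ possible links, one for each atom. Together they form a tautological linking. We check that this linking is critical.

For $I\subseteq\{1,\ldots,n\}$, make $P_i,Q_i$ true and $R_i,S_i$ false when $i\in I$, and do the opposite when $i\notin I$. Give the leaves the resulting values. The first $n$ disjuncts are then false. If $I=\{1,\ldots,n\}$, the only true disjunct is $\bigwedge P_i$. If $I=\emptyset$, it is $\bigwedge R_i$. If $I=\{i\}$, it is $Q_i\wedge S_{i+1}$. So each positive leaf lies in the only true disjunct for a suitable $I$. Changing that leaf to false gives a witness for its link.

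In particular, no smaller linking is tautological. With the full linking, $\Ring_n$ is a core of itself, through the empty freezing. It has $8n$ leaves. It has $2n+1$ disjunctions between its $2n+2$ disjuncts, and $2n$ more inside them. So its excess is $1$.

Now select $\ov{P}_i$ and $\ov{R}_i$ for every $i$. In the switching graph, the trees of $\bigwedge P_i$ and $\bigwedge R_i$ are joined by $n$ disjoint paths, the $i$th of which passes through $P_i$, $\ov{P}_i$, $\ov{R}_i$ and $R_i$. Hence $\rk(\Ring_n)\geq n-1>k$.
\end{proof}

We can now prove Theorem \ref{main}. Given finitely many sound rules, use Lemma \ref{rules} to choose a tautologically linked formula (\ref{ax}) for each of them. Let $k$ bound the numbers of links in these formulas. Whatever the rules derive can be derived by modus ponens from instances of these formulas. It therefore lies in $\mathbb{B}_k$, by Lemmas \ref{axioms} and \ref{mp}. By Lemma \ref{rings}, no $\Ring_n$ with $n\geq k+2$ is derived.

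The theorem carries over to the other traditional formats. A {\bf sequent rule} is a scheme written with formula variables and context variables. Read each sequent as the disjunction of its members, negating those on the left if it is two-sided. Read context variables as atoms, and the empty disjunction as $\bot$. The sequent rule is {\bf sound} iff the resulting rule is. A {\bf rewrite rule} $A\Rightarrow B$ replaces an instance of $A$ by the corresponding instance of $B$ anywhere in a formula. It is {\bf sound} iff $A\rightarrow B$ is valid. The sound rewrite rules include all linear inferences, weakening, the identity rule $\top\Rightarrow P\vee\ov{P}$, and the cut rule $P\wedge\ov{P}\Rightarrow\bot$.

\begin{corollary}
A finite set of sound sequent rules proves only finitely many ring principles. Given a finite set of sound rewrite rules, there are only finitely many $n$ for which it rewrites $\top$ into $\Ring_n$, or the antecedent of $\Ring_n$ into its consequent. In particular, the linear inferences have no finite basis.
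\end{corollary}

\begin{proof}
For rewrite rules $A\Rightarrow B$, take modus ponens and the following valid axioms: the formulas $A\rightarrow B$, the formula $\top$, reflexivity and transitivity of $\rightarrow$, and, for $\circ\in\{\wedge,\vee\}$,
\[(P\rightarrow Q)\rightarrow\bigl((P\circ R)\rightarrow(Q\circ R)\bigr),\qquad
(P\rightarrow Q)\rightarrow\bigl((R\circ P)\rightarrow(R\circ Q)\bigr).\]
This finite system derives $F\rightarrow G$ whenever $F$ rewrites into $G$, and Theorem \ref{main} applies to it.

A sequent proof translates into a derivation by the corresponding rules, up to the associativity, commutativity and unit laws for $\vee$. These laws are finitely many sound rewrite rules, and can be simulated as above.
\end{proof}

\section{Choice connectives do not help}\label{schoice}

Formulas may now also contain the mutually dual connectives $\sqcap$ and $\sqcup$. An occurrence is a {\bf surface} occurrence iff it is not in the scope of either of them. A {\bf $\top$-step} replaces a surface occurrence of $G\sqcup H$ by $G$ or by $H$. A {\bf $\bot$-step} does the same to a surface occurrence of $G\sqcap H$. We write $F^\circ$ for the result of replacing all surface $\sqcap$-subformulas of $F$ by $\top$, and all surface $\sqcup$-subformulas by $\bot$. This operation commutes with negation.

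We use the completeness theorem for the system {\bf CL2}. Its proofs employ a second sort of atoms, called {\em elementary}. A formula $F$ is {\bf stable} iff $F^\circ$ becomes a classical tautology when all its general literals are replaced by $\bot$.

\begin{fact}[\cite{Japtocl2}]\label{cl2}
Every valid formula is derivable by the following rules.
\begin{description}
\item[(a)] Infer a stable $F$ from the set, possibly empty, of all results of applying one $\bot$-step to $F$.
\item[(b)] Infer $F$ from a result of applying one $\top$-step to $F$.
\item[(c)] Infer $F$ from the result of replacing a surface literal $P$ and a surface literal $\ov{P}$ by $q$ and $\ov{q}$, where $P$ is general and $q$ is an elementary atom not occurring in $F$.
\end{description}
\end{fact}

Fix $k$. Let $\mathbb{K}$ be the least set of formulas without elementary atoms that satisfies the following two conditions:
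\begin{description}
\item[(K1)] $F\in\mathbb{K}$ if some $\top$-step takes $F$ into $\mathbb{K}$.
\item[(K2)] $F\in\mathbb{K}$ if $F^\circ\in\mathbb{B}_k$ and every $\bot$-step takes $F$ into $\mathbb{K}$.
\end{description}
A formula without $\sqcap,\sqcup$ is in $\mathbb{K}$ iff it is in $\mathbb{B}_k$.

\begin{lemma}\label{kmp}
$\mathbb{K}$ is closed under $\bot$-steps and under modus ponens.
\end{lemma}

\begin{proof}
For $\bot$-steps we use induction on the length of $F\in\mathbb{K}$. If (K2) applies to $F$, there is nothing to prove. If (K1) applies, its $\top$-step and the given $\bot$-step act on disjoint subformulas and so commute. The induction hypothesis and (K1) then give the claim.

For modus ponens, let $C$ and $E=\ov{C}\vee D$ be in $\mathbb{K}$. We use induction on the length of $E$. A $\top$-step in one of $C,\ov{C}$ is the mirror image of a $\bot$-step in the other. So, if (K1) applies to $C$, or applies to $E$ through a step inside $\ov{C}$, then $C'$ and $\ov{C'}\vee D$ are in $\mathbb{K}$ for some shorter $C'$. Hence $D\in\mathbb{K}$. If (K1) applies to $E$ through a step that changes $D$ to $D'$, then $D'\in\mathbb{K}$ by induction, and $D\in\mathbb{K}$ by (K1).

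Otherwise (K2) applies to both $C$ and $E$. Then $D^\circ\in\mathbb{B}_k$ by Lemma \ref{mp}. For each $\bot$-step from $D$ to $D'$ we have $\ov{C}\vee D'\in\mathbb{K}$, and so $D'\in\mathbb{K}$ by induction. Thus $D\in\mathbb{K}$ by (K2).
\end{proof}

\begin{lemma}\label{kax}
Let $T$ be a valid formula with no elementary atoms and with at most $k$ occurrences of literals. Then every substitution instance of $T$ is in $\mathbb{K}$.
\end{lemma}

\begin{proof}
Take a tree-like derivation of $T$ as in Fact \ref{cl2}. Each formula $F$ in it has at most $k$ elementary atoms. Each of these occurs once positively and once negatively, both times at the surface. We show, by induction on the derivation, that $F\sigma\in\mathbb{K}$ for every substitution $\sigma$ that replaces the atoms of both sorts by formulas without elementary atoms. For rule (c), $F\sigma$ is an instance of the premise. For rule (b), use (K1).

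Suppose $F$ is obtained by rule (a). The {\bf slots} of $F\sigma$ are the subformulas that stand in place of the surface literals of $F$. A slot is general or elementary according to its literal. A {\bf variant} is a formula obtained from some $F\sigma$ by zero or more $\bot$-steps inside general slots. We show that every variant $V$ satisfies (K2), by a secondary induction on the length of $V$.

Replace the general literals of $F^\circ$ by pairwise distinct new atoms, and link the two occurrences of each elementary atom. By stability and monotonicity, this linking is tautological. It has at most $k$ links, and $V^\circ$ is an instance of the resulting formula. So $V^\circ\in\mathbb{B}_k$ by Lemma \ref{axioms}.

Now let a $\bot$-step take $V$ to $V'$. There are three cases.
\begin{itemize}
\item The step resolves a $\sqcap$ of $F$ itself. Then $V'$ is obtained by $\bot$-steps from an instance of a premise. So $V'\in\mathbb{K}$ by the main induction hypothesis and Lemma \ref{kmp}.
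\item The step is made inside a general slot. Then $V'$ is a shorter variant, so $V'\in\mathbb{K}$.
\item The step is made inside one of the two slots of an elementary atom $q$. Its mirror image in the other slot is a $\top$-step. That step takes $V'$ to a shorter variant, for a substitution that differs from $\sigma$ only at $q$. So $V'\in\mathbb{K}$ by (K1).
\end{itemize}
Thus all variants are in $\mathbb{K}$, and $F\sigma$ is among them.
\end{proof}

To finish the proof of Theorem \ref{choice}, let $k$ bound the numbers of occurrences of literals in the given axioms. By Lemmas \ref{kax} and \ref{kmp}, every derivable formula is in $\mathbb{K}$. A derivable ring principle contains no choice connectives, so it is in $\mathbb{B}_k$. By Lemma \ref{rings}, its index is at most $k+1$.

\end{document}
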